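\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=22mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\Mon}{\mathfrak C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[A weakly o-minimal field with the independence property]
{Stationarily ordered types and a weakly o-minimal field with the independence property}
\author{Claude}
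\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a weakly o-minimal expansion of a real closed field, by one binary relation,
whose theory interprets every pseudofinite theory. In particular, its theory has the
independence property. This answers a question of Dolich, Goodrick and Lippel, who asked
whether a weakly o-minimal structure can have a theory that is not dp-minimal. The wild part
of the theory is confined to the forking classes of a stationarily ordered type, and the
weakly o-minimal model omits that type. The same construction interprets any countable theory
whose finite fragments hold in o-minimal fields.
\end{abstract}

\maketitle

\section*{Introduction}

In 1986 Knight, Pillay and Steinhorn \cite{KPS} proved that o-minimality of a densely ordered
structure passes to all models of its theory. A linearly ordered structure is \emph{weakly
o-minimal} if each of its definable subsets is a finite union of convex sets. Macpherson,
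Marker and Steinhorn \cite{MMS} showed that this property need not pass to elementary
extensions. Thus there is a gap between being weakly o-minimal and having a weakly o-minimal
theory. Three results describe it for expansions of ordered groups and fields, where
\emph{non-valuational} means that no proper non-zero convex subgroup is definable:
\begin{itemize}
\item Macpherson, Marker and Steinhorn in 2000 proved that there is no gap for
non-valuational fields (\cite{MMS});
\item Verbovskiy in 2001 found a weakly o-minimal group whose theory is not weakly o-minimal
(\cite{Ver});
\item Wencel in 2008 proved that there is no gap for non-valuational groups (\cite{Wen}).
\end{itemize}
These results do not say how wide the gap can be. Weakly o-minimal theories do not have the
independence property \cite{MMS}, and they are even dp-minimal. After proving the latter,
Dolich, Goodrick and Lippel \cite[Section 4]{DGL} asked whether the theory of every weakly
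o-minimal \emph{structure} is dp-minimal. To our knowledge the question has remained open,
also for fields; other problems on weakly o-minimal fields, concerning exchange and
differentiability, were recently solved by Johnson \cite{Joh}. We show that the answer is
negative in a strong sense, already for real closed fields.

\begin{theorem}\label{T1}
There are a real closed field $K$ and a relation $R\subseteq K^2$ such that
$\K=(K,+,\cdot,<,R)$ has the following properties:
\begin{enumerate}[(a)]
\item $\K$ is weakly o-minimal;
\item for every pseudofinite structure $A$, some elementary extension of $\K$ interprets,
with parameters, a model of $\Th(A)$;
\item $\Th(\K)$ is undecidable and has the independence property. In particular, it is
neither dp-minimal nor weakly o-minimal.
\end{enumerate}
\end{theorem}

The construction has a parallel in the work of Moconja and Tanovi\'c \cite{MT} on
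Vaught's conjecture. They call an ordered type \emph{stationarily ordered} when every
definable set is eventually constant towards each end of its locus, and they prove that
forking then divides the locus into convex classes. Stationarity controls the way in which
these classes are arranged, but it leaves a lot of freedom inside each of them; in
\cite[Example 3.2]{MT} every class carries a random graph. That example has no weakly
o-minimal model, because the type in question is isolated. In our construction the type is
non-isolated and lies at $+\infty$, approximated by weakly o-minimal pieces of growing
complexity. In a model omitting the type, each bounded definable set meets only finitely many
pieces, while stationarity takes care of the unbounded part. The pieces can be chosen quite
freely, which gives:

\begin{theorem}\label{T2}
Let $S$ be a theory in a countable language containing the language of ordered rings. Suppose
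that every finite subset of $S$ holds in some expansion of an ordered field whose theory is
weakly o-minimal. Then there is a weakly o-minimal expansion of a real closed field, some
elementary extension of which interprets a model of $S$ using one parameter.
\end{theorem}

Most of the work is done with ordered groups, which then serve as value groups of fields. The
closest earlier results are the non-uniform examples in \cite{MMS} and \cite{Ver}. Indeed,
Verbovskiy's group and Proposition \ref{field} below already yield a weakly o-minimal field
whose theory is not weakly o-minimal; what is new here is the failure of dp-minimality and of
NIP, and the interpretability results. We use three standard tools: the composition method of
Feferman and Vaught \cite{FV}, the persistence of relative quantifier elimination under
expansions of the value group (compare \cite[Appendix A]{Rid}), and G\"odel's coding of finite
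sets by coprime numbers.

\smallskip
Section 1 fixes terminology and introduces blocks, the pieces from which our groups are
assembled. Section 2 deals with lexicographic sums. In Section 3 we prove that a stationary
sequence of blocks produces a weakly o-minimal group, and in Section 4 we pass from groups to
fields. Theorems \ref{T1} and \ref{T2} are proved in Section 5. Section 6, which is not needed
for these proofs, verifies that the type at infinity is stationarily ordered in the full sense
of \cite{MT} and identifies its forking classes.

\section{Preliminaries}

Definable means definable with parameters, and $\Mon$ is a monster model of the theory under
discussion. A theory is weakly o-minimal if all its models are. A structure is
\emph{pseudofinite} if every sentence true in it has a finite model.

For a finite language $L'$ of relation and constant symbols, we write
$(M,\bar a)\equiv_k(N,\bar b)$ if $\bar a$ and $\bar b$ satisfy the same $L'$-formulae of
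quantifier rank at most $k$. Equivalently, the second player wins the corresponding
Ehrenfeucht--Fra\"\i ss\'e game of length $k$. The \emph{$k$-type} of $x\in M$ over $\bar a$
is the $\equiv_k$-class of $(M,\bar a,x)$. There are finitely many $k$-types over $\bar a$,
and each is defined by a formula of rank at most $k$.

\begin{dfn}[{\cite[Definition 3.1]{MT}}]
Let $p\in S_1(\emptyset)$ and let $<$ be a $\emptyset$-definable linear order. The type $p$ is
\emph{stationarily ordered} by $<$ if the truth value of every formula $\phi(x)$ with
parameters in $\Mon$ is constant on some initial part, and on some final part, of
$(p(\Mon),<)$.
\end{dfn}

\begin{fact}[Cherlin and Dickmann, \cite{CD}]\label{CD}
The theory of real closed fields with a non-trivial valuation $v$ whose valuation ring is
convex eliminates quantifiers in the language of ordered rings together with the relation
$v(x)\leq v(y)$.
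\end{fact}

From now on $L_0$ is a countable set of relation symbols and $L=\{0,+,<\}\cup L_0$. When
quantifier ranks are computed, $+$ is regarded as a ternary relation. All finite sublanguages
$L'\subseteq L$ are assumed to contain $0,+$ and $<$.

\begin{dfn}
(a) An \emph{$L$-group} is an $L$-structure expanding a divisible ordered abelian group, in
which no relation from $L_0$ holds of the tuple $(0,\dots,0)$.

(b) A \emph{block} is a non-zero $L$-group $B$ such that:
\begin{enumerate}[\hspace{1em}(B1)]
\item $B$ is weakly o-minimal;
\item every convex subset of $B$ with more than one element is uncountable;
\item the automorphisms of $B$ act transitively on its positive elements.
\end{enumerate}
\end{dfn}

The two theorems will be obtained from the following two examples.

\begin{exm}\label{exD}
Let $L_0=\{D\}$. For $n\geq1$ let $\R_n=(\R,0,+,<,D)$, where
\[ D(x,y)\quad\text{if and only if}\quad y>0\ \text{ and }\ x\in\{y,2y,\dots,ny\}. \]
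This structure is o-minimal and multiplication by any positive real is an automorphism. Hence
$\R_n$ is a block.
\end{exm}

\begin{exm}\label{exF}
Let $F$ be an $\aleph_1$-saturated, weakly o-minimal expansion of an ordered field in a
countable language. Replace all functions and constants by their graphs. For each $r$-ary
relation $P$ of $F$ define an $(r+1)$-ary relation by
\[ P^h(x_1,\dots,x_r,w)\quad\text{if and only if}\quad w>0\ \text{ and }\
P(x_1/w,\dots,x_r/w). \]
Let $x\ll y$ mean $x=0\land y\neq0$, and let $F^h$ be the ordered additive group of $F$ with
$\ll$ and all the relations $P^h$. These relations are definable in $F$ and invariant under
multiplication by positive elements, so $F^h$ is a block. For every $w>0$ the relations
$P^h(\bar x,w)$ define a copy of $F$ in $F^h$.
\end{exm}

\section{Lexicographic sums}

In this section we define sums of $L$-groups. The main result is Proposition \ref{tame}, by
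which finiteness of the number of convex components is preserved in sums of two terms.

\begin{dfn}
Let $I$ be a linear order and $(B_i\mid i\in I)$ a family of $L$-groups. Their \emph{sum}
$\bigoplus_{i\in I}B_i$ is the group of finitely supported sequences $x=(x(i)\mid i\in I)$,
with the following structure. The \emph{level} $\lev(x)$ of $x\neq0$ is the maximum of its
support, and $\lev(0)=-\infty$. A non-zero $x$ is positive if $x(\lev(x))>0$. For $P\in L_0$
and a non-zero tuple $\bar x=(x_1,\dots,x_r)$, put $i=\max_l\lev(x_l)$ and declare that
$P(\bar x)$ holds if $B_i\models P(x_1(i),\dots,x_r(i))$. No relation from $L_0$ holds of a
zero tuple.
\end{dfn}

The sum is an $L$-group, and the operation is associative. If all summands satisfy (B2), then
so does the sum: between $0$ and a positive element $x$ of level $i$ lies a copy of the
interval $(0,x(i))$ of $B_i$.

In a sum $A\oplus B$ the second summand is the dominant one. Thus $(a,b)<(a',b')$ means that
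$b<b'$, or $b=b'$ and $a<a'$. If a tuple has components $\bar a\in A$ and $\bar b\in B$, then
it satisfies $P\in L_0$ exactly when
\begin{equation}\label{atomic}
B\models P(\bar b),\qquad\text{or}\qquad \bar b=\bar0\ \text{ and }\ A\models P(\bar a).
\end{equation}
We denote $A\oplus B$ with this tuple distinguished by $(A,\bar a)\oplus(B,\bar b)$.

\begin{lem}\label{EF}
Fix a finite $L'\subseteq L$. If $(A,\bar a)\equiv_k(A',\bar a')$ and
$(B,\bar b)\equiv_k(B',\bar b')$, then
$(A,\bar a)\oplus(B,\bar b)\equiv_k(A',\bar a')\oplus(B',\bar b')$.
\end{lem}
\begin{proof}
The second player follows winning strategies in the two coordinates separately. This wins,
because every atomic formula of the sum is a fixed Boolean combination of atomic formulae in
the coordinates.
\end{proof}

\begin{lem}\label{shear}
For every $\Q$-linear map $\lambda:B\to A$, the map $(a,b)\mapsto(a+\lambda(b),b)$ is an
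automorphism of $A\oplus B$.
\end{lem}
\begin{proof}
It is a group automorphism which does not change second components and which fixes every
element whose second component is $0$. So it preserves positivity and, by \eqref{atomic}, each
relation from $L_0$.
\end{proof}

We call these automorphisms \emph{shears}. Any division of $I$ into an initial and a final
part gives shears of $\bigoplus_{i\in I}B_i$, and they preserve levels.

\begin{dfn}
Fix a finite $L'\subseteq L$. We say that $(A,\bar a)$ is \emph{$k$-tame} if, for each
$k$-type over $\bar a$, the set of its realizations in $A$ is a finite union of convex sets.
\end{dfn}

\begin{prop}\label{tame}
Suppose that $(A,\bar a)$ and $(B,\bar b)$ are $k$-tame, $|\bar a|=|\bar b|$, and $B$ satisfies
(B2). Then $(A,\bar a)\oplus(B,\bar b)$ is $k$-tame.
\end{prop}
\begin{proof}
Let $X$ be the set of realizations of a $k$-type over the distinguished tuple. For $b\in B$ put
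$X_b=\{a\in A\mid(a,b)\in X\}$, and let
\[ Y=\{b\in B\mid X_b=A\},\qquad Z=\{b\in B\mid \emptyset\neq X_b\neq A\}. \]
By Lemma \ref{EF}, whether $(a,b)\in X$ depends only on the $k$-type of $a$ over $\bar a$ and
the $k$-type of $b$ over $\bar b$. Hence $Y$, $Z$ and each $X_b$ are finite unions of convex
sets.

Let $V$ be the $\Q$-span of $\bar b$. If $b\notin V$ and $a,a'\in A$, then some linear
$\lambda:B\to A$ vanishes on $V$ and sends $b$ to $a'-a$. The corresponding shear fixes the
distinguished tuple and sends $(a,b)$ to $(a',b)$. It follows that $X_b$ is either empty or all
of $A$. Therefore $Z\subseteq V$ is countable, and by (B2) it is finite. Now
\[ X=(A\times Y)\cup\bigcup_{b\in Z}\bigl(X_b\times\{b\}\bigr) \]
is a finite union of convex sets.
\end{proof}

\begin{lem}\label{interp}
Let $G=\bigoplus_{i\in I}B_i$, and suppose that some $L$-formula $x\ll y$ expresses
$\lev(x)<\lev(y)$ in $G$. Then for each $c\neq0$ the structure $B_{\lev(c)}$ is interpreted in
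$G$ with parameter $c$, by formulae that do not depend on $c$.
\end{lem}
\begin{proof}
Let $i=\lev(c)$. The map $x\mapsto x(i)$ is a homomorphism from $\{x\mid\lnot(c\ll x)\}$ onto
$B_i$ with kernel $\{x\mid x\ll c\}$. The image of $x$ is positive exactly when $x>0$ and
$\lnot(x\ll c)$. The image of a tuple $\bar x$ satisfies $P\in L_0$ exactly when $P(\bar x)$
holds and $\lnot(x_l\ll c)$ for some $l$.
\end{proof}

\section{Stationary sequences of blocks}

In this section we assemble a sequence of blocks into a weakly o-minimal group. Each block is
repeated densely often. This makes the resulting pieces idempotent for $\oplus$, so that a
formula cannot count how many of them lie below a given element.

For a block $B$, let $\widehat B$ be the sum of copies of $B$ indexed by $(\Q,<)$.

\begin{lem}\label{hat}
(a) $\widehat B\oplus\widehat B\cong\widehat B$.

(b) The automorphisms of $\widehat B$ act transitively on its positive elements, and on its
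negative elements.
\end{lem}
\begin{proof}
Part (a) holds because the order $\Q+\Q$ is isomorphic to $\Q$. For (b), let $x>0$ have level
$q$. A shear for the division $(-\infty,q)+[q,\infty)$ moves $x$ to an element with support
$\{q\}$. A translation of the index set moves the support to $\{0\}$. Finally, every
automorphism of $B$, applied to the coordinate $0$ alone, is an automorphism of $\widehat B$,
so (B3) gives transitivity. The statement for negative elements follows by additivity.
\end{proof}

\begin{dfn}
Let $(B_n\mid n\in\omega)$ be a sequence of blocks and choose positive elements
$e_n\in\widehat{B_n}$. The sequence is \emph{stationary} if for every $L$-formula $\phi(x)$
without parameters the truth value of $\widehat{B_n}\models\phi(e_n)$ is eventually constant.
\end{dfn}

By Lemma \ref{hat}(b) the choice of the $e_n$ is irrelevant. Since $L$ is countable, a diagonal
argument shows that every sequence of blocks has a stationary subsequence.

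\smallskip\noindent
{\bf Assumption and notation.} For the rest of the section, $(B_n\mid n\in\omega)$ is a
stationary sequence of blocks. We put $C_n=\widehat{B_n}$ and
\[ G=\bigoplus_{n\in\omega}C_n,\qquad G_{m,n}=C_m\oplus\dots\oplus C_n,\qquad
G_{m,\omega}=\bigoplus_{m\leq n<\omega}C_n. \]
We call $G$ the \emph{group of the sequence}. It is a sum of blocks indexed by the
lexicographically ordered set $\omega\times\Q$, to which all levels and supports in $G$ refer.

\begin{lem}\label{stat}
For every finite $L'\subseteq L$ and every $k$ there is $N\in\omega$ with the following
property. If $N\leq m<\omega$ and $m\leq n\leq\omega$, then all positive elements of $G_{m,n}$
have the same $k$-type in $G_{m,n}$, and so do all negative elements.
\end{lem}
\begin{proof}
By stationarity there is $N$ such that $(C_l,e_l)\equiv_k(C_N,e_N)$ and
$(C_l,-e_l)\equiv_k(C_N,-e_N)$ for all $l\geq N$. In particular $C_l\equiv_kC_N$. Lemmas
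\ref{EF} and \ref{hat}(a) give
\begin{equation}\label{fin}
G_{m,n}\equiv_k C_N\oplus\dots\oplus C_N\cong C_N\qquad(N\leq m\leq n<\omega).
\end{equation}
For $l\geq N$ they also give
\[ G_{l,\omega}=C_l\oplus G_{l+1,\omega}\equiv_k C_{l+1}\oplus G_{l+1,\omega}
=C_{l+1}\oplus C_{l+1}\oplus G_{l+2,\omega}\cong G_{l+1,\omega}, \]
and hence
\begin{equation}\label{inf}
G_{l,\omega}\equiv_kG_{N,\omega}\qquad(l\geq N).
\end{equation}

Let $x\in G_{m,n}$ be positive, with level in $\{l\}\times\Q$. After a shear we may assume that
$x\in C_l$. By Lemma \ref{hat} we have $(C_l,x)\cong(C_l,0)\oplus(C_l,e_l)\oplus(C_l,0)$, so
\[ (G_{m,n},x)\cong(G_{m,l},0)\oplus(C_l,e_l)\oplus(G_{l,n},0). \]
By \eqref{fin} and \eqref{inf}, none of the three terms depends on $x$ up to $\equiv_k$. The
conclusion follows from Lemma \ref{EF}. For negative elements use $-e_l$ in place of $e_l$.
\end{proof}

\begin{thm}\label{group}
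The group of a stationary sequence of blocks is weakly o-minimal.
\end{thm}
\begin{proof}
Consider a formula $\phi(x,\bar c)$ with $\bar c\in G$. Choose a finite $L'$ and $k$ such that
$\phi$ is an $L'$-formula of rank at most $k$, and let $N$ be given by Lemma \ref{stat}. Let
$E$ be the union of the supports of the elements of $\bar c$, and choose $m\geq N$ with
$E\subseteq\{0,\dots,m-1\}\times\Q$. For $n<m$, the finite set $E$ cuts $\{n\}\times\Q$ into
finitely many intervals, each isomorphic to $\Q$. So $(G,\bar c)$ is a finite sum of terms of
three kinds:
\begin{enumerate}[\hspace{1em}(1)]
\item $(B_n,\bar b)$ for some tuple $\bar b$, one term for each point of $E$;
\item $(C_n,\bar0)$, one term for each of the intervals;
\item $(G_{m,\omega},\bar0)$.
\end{enumerate}
Terms of the first kind are $k$-tame by (B1), those of the second kind by Lemma \ref{hat}(b),
and the last term by Lemma \ref{stat}. All of them satisfy (B2). By repeated use of Proposition
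\ref{tame}, $(G,\bar c)$ is $k$-tame. Hence $\phi(G,\bar c)$ is a finite union of convex sets.
\end{proof}

\section{From groups to fields}

In this section $K$ is a real closed field and $v$ is a non-trivial valuation on $K$ with
convex valuation ring, whose value group $G$ is given as an $L$-group. We consider the
two-sorted structure $(K,G)$, which carries the ordered field, the map $v$ and the whole
$L$-structure of $G$. Every non-zero $L$-group occurs in this way, since the Hahn field
$\R((t^G))$ is real closed when $G$ is divisible.

Let $\bar y$ be field variables and $\bar\gamma$ group variables. Call a formula \emph{split}
if it is a finite disjunction of formulae
\[ \theta(\bar y)\land\psi\bigl(v(f_1(\bar y)),\dots,v(f_r(\bar y)),\bar\gamma\bigr), \]
where the $f_l$ are polynomials over $\mathbb Z$, $\psi$ is an $L$-formula, and $\theta$ is a
quantifier-free formula of ordered rings implying that no $f_l$ vanishes. The following lemma
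is a standard consequence of Fact \ref{CD}; we give the argument for completeness.

\begin{lem}\label{split}
Every formula is equivalent in $(K,G)$ to a split formula.
\end{lem}
\begin{proof}
First let $\chi(\bar y,\bar\delta)$ be a formula of the pure valued field, with group variables
$\bar\delta=(\delta_1,\dots,\delta_r)$. By Fact \ref{CD}, for positive $z_1,\dots,z_r$ the
condition $\chi(\bar y,v(\bar z))$ is equivalent to a Boolean combination of conditions $g>0$
and $v(g)\leq v(g')$, with $g,g'\in\mathbb Z[\bar y,\bar z]$.

Given $\bar y\in K$ and $\bar\delta\in G$, choose positive $w_l\in K$ with $v(w_l)=\delta_l$.
In an elementary extension of the valued field choose units $u_1,\dots,u_r$ such that the
residue of $u_l$ exceeds the field generated by the residue field of $K$ and the residues of
$u_1,\dots,u_{l-1}$. Put $z_l=w_lu_l$. For $g=\sum_\nu g_\nu(\bar y)\bar z^\nu$ we then have
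\[ v(g)=\min_\nu\bigl(v(g_\nu(\bar y))+\nu\cdot\bar\delta\bigr). \]
The sign of $g$ is that of $g_\nu(\bar y)$, where $\nu$ is antilexicographically greatest among
the indices attaining the minimum. So the truth value of $\chi(\bar y,\bar\delta)$ is
determined by the signs of the $g_\nu(\bar y)$ and by finitely many comparisons between the
elements $v(g_\nu(\bar y))+\nu\cdot\bar\delta$. Thus $\chi$ is equivalent to a split formula.

Now argue by induction on formulae. Distinguishing cases according to which polynomials vanish,
we see that up to equivalence the split formulae include the atomic ones and are closed under
Boolean operations and quantification over $G$. For a field variable $x$, the formula
$\exists x\,(\theta(x,\bar y)\land\psi(v(\bar f(x,\bar y)),\bar\gamma))$ is equivalent to
\[ \exists\bar\delta\,\Bigl(\psi(\bar\delta,\bar\gamma)\land
\exists x\,\bigl(\theta(x,\bar y)\land\textstyle\bigwedge_l\delta_l=v(f_l(x,\bar y))\bigr)\Bigr). \]
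The second conjunct is a formula of the pure valued field, so the first part of the proof
applies to it.
\end{proof}

\begin{prop}\label{field}
If $G$ is weakly o-minimal, then every subset of $K$ definable in $(K,G)$ is a finite union of
convex sets.
\end{prop}
\begin{proof}
Quantifier-free formulae of ordered rings define finite unions of convex sets. So by Lemma
\ref{split} it suffices to consider a set
\[ X=\{x\in K\mid f_1(x)\cdots f_r(x)\neq0\ \text{ and }\
G\models\psi(v(f_1(x)),\dots,v(f_r(x)))\}, \]
where the $f_l\in K[x]$ are non-zero and $\psi$ has parameters in $G$. Each $f_l$ is a constant
times a product of factors $x-a$ and $(x-a)^2+b^2$ with $b\neq0$. By convexity of the valuation
ring,
\[ v\bigl((x-a)^2+b^2\bigr)=2\min\{v(x-a),v(b)\}. \]
Let $A$ consist of $0$ and all the elements $a$ occurring in these factors. Removing the points
of $A$ and the midpoints of consecutive points of $A$ divides $K$ into finitely many open
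intervals. Let $J$ be one of them. There is $a\in A$ which is nearest to every $x\in J$, and
$x-a$ has constant sign on $J$.

For $x\in J$ and $a'\in A\smallsetminus\{a\}$ we have $|x-a|\leq|x-a'|$ and
$|a-a'|\leq2|x-a'|$. Together with the ultrametric inequality this gives
\[ v(x-a')=\min\{v(x-a),v(a-a')\}. \]
Hence on $J$ each $v(f_l(x))$ equals $h_l(v(x-a))$ for a function $h_l$ definable in $G$. It
follows that $X\cap J=\{x\in J\mid v(x-a)\in Y\}$ for a definable $Y\subseteq G$. The set $Y$
is a finite union of convex sets and $x\mapsto v(x-a)$ is monotone on $J$, so $X\cap J$ is a
finite union of convex sets.
\end{proof}

\section{Proofs of Theorems 1 and 2}

\subsection{Proof of Theorem \ref{T2}}
Enumerate $S$. For each $n$ choose an $\aleph_1$-saturated, weakly o-minimal expansion $F_n$ of
an ordered field that satisfies the first $n$ sentences of $S$. The structures $F_n^h$ of
Example \ref{exF} are blocks in a common countable language. After passing to a subsequence we
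may assume that they form a stationary sequence; each sentence of $S$ still holds in all but
finitely many $F_n$. Let $G$ be the group of this sequence.

Expand the ordered field $\R((t^G))$ by its valuation ring and by the preimages under $v$ of
the relations of $G$, and call the result $\K$. By Theorem \ref{group} and Proposition
\ref{field}, $\K$ is weakly o-minimal. It interprets $G$ without parameters.

In $G$ the relation $x\ll y$ says that $\lev(x)<\lev(y)$. Let $c>0$ have level in
$\{n\}\times\Q$. By Lemma \ref{interp} the block $F_n^h$ is interpreted with parameter $c$, and
$c$ represents a positive element $w$ of that block. The relations $P^h(\bar x,w)$ define a
copy of $F_n$. So a fixed scheme of formulae interprets a structure $F(c)\cong F_n$. Every
finite subset of $S$ holds in $F(c)$ when $c$ is large enough. By compactness, in some
elementary extension of $\K$ there is a parameter $c$ with $F(c)\models S$. \qed

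\subsection{Coding finite structures}
We now use the blocks $\R_n$ of Example \ref{exD}. Consider the formulae
\begin{align*}
\delta(x;u,m,\ell,d)&:=\ D(x,m)\land x\leq\ell\land D(d,u+x),\\
\rho_k(x_1,\dots,x_k;u,b)&:=\ D(b,\ u+x_1+2x_2+\dots+2^{k-1}x_k)\qquad(k\geq1).
\end{align*}

\begin{lem}\label{code}
Let $A$ be a finite structure in a finite relational language. For all sufficiently large $n$
there are parameters $u,m,\ell,d$ in $\R_n$, and a parameter $b_P$ for each relation symbol
$P$, which define a copy of $A$ in the following way: the universe is defined by
$\delta(x;u,m,\ell,d)$, and each $k$-ary $P$ by $\rho_k(\bar x;u,b_P)$.
\end{lem}
\begin{proof}
Let $A=\{1,\dots,s\}$ and let $r\geq1$ bound the arities. For $1\leq k\leq r$ and
$\bar\jmath=(j_1,\dots,j_k)\in A^k$ put
\[ t(\bar\jmath)=\sum_{l=1}^k2^{l-1}\,2^{rj_l}. \]
In base $2^r$, the $j$-th digit of $t(\bar\jmath)$ is $\sum_{j_l=j}2^{l-1}$. Hence $t$ is
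injective on each $A^k$.

Let $h$ bound all the values of $t$ and put $m=h!$. The numbers $1+mi$ for $1\leq i\leq h$ are
greater than $1$ and pairwise coprime. Indeed, a prime dividing two of them divides $m(i-i')$
with $0<|i-i'|<h$, hence divides $m$, which is impossible. Put
\[ u=1,\qquad \ell=mh,\qquad d=\prod_{j\in A}(1+mt(j)),\qquad
b_P=\prod_{\bar\jmath\in P}(1+mt(\bar\jmath)), \]
and let $n$ exceed $h$, $d$ and all the $b_P$. For positive integers $b\leq n$ and $w$, the
relation $D(b,w)$ holds in $\R_n$ exactly when $w$ divides $b$. So $\delta$ defines
$\{mt(j)\mid j\in A\}$. Moreover, $\rho_k(mt(j_1),\dots,mt(j_k);1,b_P)$ says that
$1+mt(\bar\jmath)$ divides $b_P$, which is equivalent to $\bar\jmath\in P$. Thus
$j\mapsto mt(j)$ is the required isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Choose $n_0<n_1<\dots$ such that $(\R_{n_j}\mid j\in\omega)$ is stationary, and let $G$ be the
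group of this sequence. Put $K=\R((t^G))$ and define
\[ R(x,y)\quad\text{if and only if}\quad xy\neq0\ \text{ and }\ G\models D(v(x),v(y)). \]
Part (a) follows from Theorem \ref{group} and Proposition \ref{field}.

For $x\neq0$, the formula $R(x,x)$ is equivalent to $v(x)>0$. So the valuation ring is
definable and $\K$ interprets $G$, both without parameters. For $y>0$ in $G$ we claim that
\[ \lev(x)<\lev(y)\quad\text{if and only if}\quad D(y+x,y)\land D(y-x,y). \]
From left to right this is immediate. If $\lev(x)>\lev(y)$, then both conjuncts fail. If
$\lev(x)=\lev(y)=i$ and $\tau=x(i)/y(i)$, then $\tau\neq0$, so $1+\tau$ and $1-\tau$ are not
both positive integers. This proves the claim. Hence Lemma \ref{interp} applies, and the blocks
$\R_{n_j}$ are uniformly interpreted in $\K$, each with one parameter.

(b) We may assume that the language of $A$ is relational. Introduce new constants for the
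parameter that selects a block, for representatives of $u,m,\ell,d$, and for a representative
of $b_P$ for each relation symbol $P$. Through the formulae $\delta$ and $\rho_k$ these
constants determine a structure in the language of $A$. Let $\Sigma$ say that this structure
satisfies $\Th(A)$. Every finite subset of $\Th(A)$ has a finite model, so by Lemma \ref{code}
every finite subset of $\Sigma$ can be satisfied in $\K$. By compactness, $\Sigma$ is satisfied
in an elementary extension of $\K$.

(c) The random graph is pseudofinite and has the independence property, so $\Th(\K)$ has the
independence property by (b). Dp-minimal theories and weakly o-minimal theories do not have it.
Finally, every instance of $\delta$ defines a finite subset of its block. Hence, by Lemma
\ref{code}, a sentence $\sigma$ about one binary relation has a finite model exactly when $\K$
satisfies the sentence saying that, for some parameters, $\delta$ and $\rho_2$ define a
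non-empty model of $\sigma$ in some block. By Trakhtenbrot's theorem, $\Th(\K)$ is
undecidable. \qed

\begin{rmk}
An elementary substructure of a weakly o-minimal structure is weakly o-minimal, so the fields
in both theorems may be taken to be countable. The fibres $R(K,y)$ have finitely many, but
unboundedly many, convex components. So $R$ is not a finite union of sets with convex fibres,
and no finite cell decomposition holds in $\K$.
\end{rmk}

\section{The type at infinity}

In this section $G$ is the group from the proof of Theorem \ref{T1} and $\Mon$ is a monster
model of $\Th(G)$. We show that the type at $+\infty$ is stationarily ordered and describe its
forking classes. Let $x\ll y$ be a formula expressing $\lev(x)<\lev(y)$ in $G$. The formula
\[ \theta_N(x):=\ x>0\land D(n_Nx,x) \]
defines in $G$ the positive elements whose level lies in
$I_N=\{N,N+1,\dots\}\times\Q$. Put $p(x)=\{\theta_N(x)\mid N\in\omega\}$. This partial type is
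omitted in $G$.

\begin{lem}\label{alt}
For every $L$-formula $\phi(x,\bar y)$ there is $N$ with the following property. Let
$\bar c\in G$ and let $E$ be the set of levels of the non-zero elements of the $\Q$-span of
$\bar c$. Then $|E|\leq|\bar y|$, and for $x\in\theta_N(G)$ with $\lev(x)\notin E$ the truth
value of $\phi(x,\bar c)$ depends only on the convex component of $I_N\smallsetminus E$
containing $\lev(x)$.
\end{lem}
\begin{proof}
Let $k$ be the rank of $\phi$ and take $N$ from Lemma \ref{stat}. Elements of distinct levels
are linearly independent, so $|E|\leq|\bar y|$.

We first move $\bar c$, by shears, to a tuple supported in $E$. Let $V$ be its span, let
$i=\max E$, and let $W$ be a complement in $V$ of $V'=\{x\in V\mid\lev(x)<i\}$. The map
$w\mapsto w(i)$ is injective on $W$. So, dividing the index set just below $i$, we find a shear
that sends $W$ to a subspace supported in $\{i\}$, and whose linear map $\lambda$ vanishes on
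the coordinates above $i$. It fixes $V'$, as well as every element supported above $i$.
Repeating this with $V'$ in place of $V$, after finitely many steps we reach a tuple supported
in $E$. Since shears preserve levels and signs, we may assume that $\bar c$ is this tuple.

Let $J$ be a convex component of $I_N\smallsetminus E$, and let $x>0$ have level $i\in J$. A
shear of the same form moves $x$ to an element with support $\{i\}$, and it fixes $\bar c$
because $i\notin E$. Write $G=G'\oplus H\oplus G''$, where $H$ is the sum of the blocks indexed
by $J$. Then $x\in H$, while the $H$-components of $\bar c$ are zero. Also $H\cong G_{m,n}$ for
some $N\leq m\leq n\leq\omega$. By Lemmas \ref{stat} and \ref{EF}, the $k$-type of $x$ over
$\bar c$ depends only on $J$.
\end{proof}

\begin{prop}
(a) $p$ determines a complete type, which is stationarily ordered by $<$.

(b) For $a,b\models p$, the type $\tp(b/a)$ forks over $\emptyset$ if and only if neither
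$a\ll b$ nor $b\ll a$.

(c) For $a\models p$, the set $D(\Mon,a)$ is contained in the forking class of $a$ and has
infinitely many convex components.
\end{prop}
\begin{proof}
(a) Completeness is the case of Lemma \ref{alt} in which $\bar y$ is empty. Now take
$\phi(x,\bar y)$ with $|\bar y|=r$, and the corresponding $N$. The points of $E\cap I_N$ and
the components of $I_N\smallsetminus E$ divide $I_N$ into at most $2r+1$ convex parts. So there
is no sequence $x_0\ll x_1\ll\dots\ll x_{2r+1}$ in $\theta_N(G)$ along which the truth value of
$\phi(x,\bar c)$ changes at every step. This statement is first-order, so it holds for all
$\bar c\in\Mon$. By compactness, for each $a\models p$ there are $a',a''\models p$ with
$a'\ll a\ll a''$. Thus a formula that is not eventually constant towards one of the ends of
$p(\Mon)$ would produce arbitrarily long alternating sequences. Hence $p$ is stationarily
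ordered.

(b) By \cite[Section 3]{MT}, forking is symmetric on the locus of a stationarily ordered type,
and an extension of the type forks exactly when it contains a formula that is bounded on both
sides within the locus. If neither $a\ll b$ nor $b\ll a$, then
$\lnot(a\ll x)\land\lnot(x\ll a)$ is such a formula in $\tp(b/a)$. If $a\ll b$, then Lemma
\ref{alt} with $|\bar y|=1$, transferred to $\Mon$, shows that every $b'\models p$ with
$a\ll b'$ realizes $\tp(b/a)$. So this type contains no bounded formula and does not fork. The
case $b\ll a$ follows by symmetry.

(c) The formula $D(x,a)$ implies $x>0$ and $\lnot(a\ll x)\land\lnot(x\ll a)$, so by (b) its
solutions lie in the forking class of $a$. For each integer $j\geq1$ it holds of $ja$ and fails
of $(j+\frac12)a$.
\end{proof}

In particular, $p$ is stationarily ordered but is not a weakly o-minimal type in the sense of
\cite{MT2}.

\end{document}
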